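\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\theoremstyle{remark}
\newtheorem{question}[defin]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\cee{\mathfrak{c}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calP{\mathcal{P}}
\newcommand\plim[1]{#1\text{-}\!\lim}

\begin{document}

\title[Large countably compact free Abelian groups: a short proof]
{A short construction of large free Abelian groups with countably compact finite powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H11, 22A05; Secondary 54A35, 54D20.}
\keywords{Countable compactness, free Abelian group, selective ultrafilter, Kronecker's theorem}

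\begin{abstract}
We give a short, self-contained proof of a theorem of Bellini, Hart, Rodrigues and Tomita: given $\cee$ incomparable selective ultrafilters, each free Abelian group of infinite cardinality $\kappa=\kappa^\omega$ carries a Hausdorff group topology with countably compact finite powers and no nontrivial convergent sequences. Integer stacks and successive approximations of homomorphisms are replaced by one elementary inequality, and towers of maximal independent families by one well-ordering.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

The first countably compact Hausdorff group topology on a nontrivial free Abelian group was found by Tkachenko~\cite{Tk}, under CH. His group has cardinality~$\cee$. Madariaga-Garcia and Tomita~\cite{MT} reached cardinality $2^\cee$ with the help of $2^\cee$ selective ultrafilters, and Boero, Castro-Pereira and Tomita~\cite{BCT} showed that one selective ultrafilter suffices for cardinality~$\cee$. Tomita proved that the $\omega$th power of such a group is never countably compact~\cite{T98}, although consistently all its finite powers can be~\cite{T15}. Bellini, Hart, Rodrigues and Tomita then removed the bound on the cardinality, answering a question of Dikranjan and Shakhmatov.

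\begin{teo}[\cite{BHRT}]\label{main}
Suppose that there are $\cee$ pairwise incomparable selective ultrafilters, and let $\kappa=\kappa^\omega$ be an infinite cardinal. Then there is a Hausdorff group topology on the free Abelian group of cardinality~$\kappa$ for which all finite powers are countably compact and all convergent sequences are eventually constant.
\end{teo}

The difficult part of the proof in~\cite{BHRT} is the construction of homomorphisms into the circle. They are obtained as limits of shrinking systems of arcs, and each shrinking step relies on the theory of integer stacks from~\cite{T15}.

Recently Trianon Fraga and Rodrigues~\cite{TR} proved in ZFC that all torsion-free Abelian groups of cardinality~$\cee$ have countably compact Hausdorff group topologies with no nontrivial convergent sequences. That theorem covers neither larger groups nor finite powers. Its proof uses no stacks. It controls integer relations with bounded coefficients, and builds each homomorphism by a fusion argument from a uniform finite form of Kronecker's theorem.

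Our purpose is to prove Theorem~\ref{main} by a short and direct argument. We keep the plan of~\cite{BHRT}: each ultrafilter is made responsible for one denominator, generators are assigned as limits to a basis of a free subgroup of an ultrapower, and homomorphisms are extended from countable subgroups by recursion. As in~\cite{TR}, we work with bounded relations. There are three simplifications.
\begin{enumerate}
\item Homomorphisms are not built by successive approximation. A single inequality (Lemma~\ref{kronecker}) takes care of countably many limits at once.
\item One well-ordering of the sequences gives suitable independent families for all ultrafilters at once (Lemma~\ref{denominators}), so no towers are needed.
\item No homomorphisms have to be built to destroy convergent sequences. The assignment of limits already excludes them (Lemma~\ref{criterion}).
\end{enumerate}
Only textbook facts are used without proof, chiefly the compactness of powers of the circle, the existence of product measures, and the freeness of subgroups of free Abelian groups.

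\subsection{Notation and basic facts}

All ultrafilters are free ultrafilters on~$\omega$. For a sequence $h$ in a Hausdorff space, $\plim{p}h=x$ means that $h^{-1}[U]\in p$ for all neighborhoods $U$ of~$x$. These limits always exist in compact spaces, are preserved by continuous maps, and are computed coordinatewise in products. If each sequence in a space has a $p$-limit for some~$p$, then the space is countably compact.

Fix an infinite cardinal $\kappa=\kappa^\omega$. Then $\kappa\ge\cee$, and $\kappa$ has uncountable cofinality by K\"onig's theorem. Let $G=\Z^{(\kappa)}$ be the free Abelian group with basis $(\chi_\xi:\xi<\kappa)$. For $x\in G$, the finite set of coordinates at which $x$ is nonzero is denoted by $\supp x$. For $f\in G^\omega$ we put $\supp f=\bigcup_n\supp f(n)$. Elements of $G$ are identified with constant sequences. The circle group $\T=\{z\in\mathbb C:|z|=1\}$ is written multiplicatively.

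A \emph{combination} of an indexed family is a finite linear combination with integer coefficients. It is \emph{nontrivial} if some coefficient is nonzero.

\begin{defin}
For an ultrafilter $p$, let $C_p$ be the subgroup of $G^\omega$ formed by the sequences that are constant on some member of~$p$. A family in $G^\omega$ is \emph{$p$-independent} if none of its nontrivial combinations lies in~$C_p$.
\end{defin}

Since $G$ is torsion-free, a sequence is constant on any set on which one of its nonzero multiples is constant. Hence $G^\omega/C_p$ is torsion-free.

\section{Selective ultrafilters}

An ultrafilter $p$ is \emph{selective} if each function $\pi:\omega\to\omega$ is constant or one-to-one on a member of~$p$. We write $\pi_*(p)=\{A:\pi^{-1}[A]\in p\}$, and call two ultrafilters \emph{incomparable} if neither is such an image of the other. If $\pi$ is one-to-one on a member of~$p$, we call $\pi_*(p)$ a \emph{copy} of~$p$. In that case $p$ is also a copy of $\pi_*(p)$, so passing to copies preserves incomparability. It clearly preserves selectivity.

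A selective ultrafilter $p$ is a \emph{P-point}: given sets $B_m\in p$ for $m\in\omega$, there is $S\in p$ such that every $S\setminus B_m$ is finite. Indeed, the function $n\mapsto\min\{m:n\notin B_m\text{ or }m=n\}$ is constant on no member of~$p$, and any $S\in p$ on which it is one-to-one will do.

\begin{lem}\label{separate}
Countably many distinct selective ultrafilters $q_0,q_1,\dots$ have pairwise disjoint members $U_k\in q_k$.
\end{lem}

\begin{proof}
Fix $k$ and choose a set in $q_k\setminus q_l$ for each $l\ne k$. The P-point property, applied to these sets, gives $V_k\in q_k$ that belongs to no other~$q_l$. Put $U_k=V_k\setminus\bigcup_{l<k}V_l$.
\end{proof}

The next lemma is a variant of a lemma of Tomita that is quoted in \cite[Section~2]{BHRT}. See also~\cite{Bl} for simultaneous selection in several ultrafilters.

\begin{lem}\label{diagonal}
Let $P$ be a countable set of pairwise incomparable selective ultrafilters, and let $B_{p,m}\in p$ for $p\in P$ and $m\in\omega$. There are pairwise disjoint sets $S_p\in p$ such that $n\in B_{p,m}$ whenever $n\in S_p$, $m\in\bigcup_{q\in P}S_q$ and $m<n$.
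\end{lem}

\begin{proof}
Fix an injection $i:P\to\omega$. Choose $S_p\in p$ so that $S_p\setminus B_{p,m}$ is finite for all~$m$ and empty for $m\le i(p)$. Then each set $R_m=\bigcup_{p\in P}(S_p\setminus B_{p,m})$ is finite. Choose $0=a_0<a_1<\cdots$ with $R_m\subseteq[0,a_{k+1})$ for all $m<a_k$, and let $\pi$ take the value $k$ on $[a_k,a_{k+1})$. Thus
\begin{equation}\label{gap}
\text{if $n\in S_p$ and $\pi(n)\ge\pi(m)+2$, then $n\in B_{p,m}$.}
\end{equation}

As $\pi$ is finite-to-one, we can shrink each $S_p$ within $p$ so that $\pi$ is one-to-one and of constant parity on it. For $p\in P$ and $e\in\{0,1\}$, consider the copy $(\pi+e)_*(p)$ of~$p$. These copies are pairwise distinct: by incomparability for different~$p$, and by parity for the same~$p$. By Lemma~\ref{separate} we can shrink the $S_p$ once more so that all the sets $\pi[S_p]+e$ are pairwise disjoint.

Now the $S_p$ are pairwise disjoint. On their union the nondecreasing function $\pi$ is one-to-one and never takes two consecutive values, so \eqref{gap} gives the conclusion.
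\end{proof}

Assume from now on the hypothesis of Theorem~\ref{main}. Index the given ultrafilters by the $\cee$ pairs $(B,N)$, where $B\subseteq\omega$ is infinite and $N$ is a positive integer. Replace the one with index $(B,N)$ by its copy under a bijection $\omega\to B$. We obtain a family $\calP$ of pairwise incomparable selective ultrafilters $p_{B,N}$ with $B\in p_{B,N}$.

\section{Main ideas}

In this section we choose the sequences whose limits will be prescribed, and show that any Hausdorff group topology with those limits satisfies Theorem~\ref{main}. Fix a well-ordering $\prec$ of~$G^\omega$.

\begin{defin}
For an ultrafilter $p$, let $\calE_p$ be the set of those $g\in G^\omega$ that have no positive multiple in $C_p+\langle f:f\prec g\rangle$. Put $L_p=C_p+\langle\calE_p\rangle$.
\end{defin}

By looking at the $\prec$-largest term of a nontrivial combination, we see that $\calE_p$ is $p$-independent. Therefore $L_p/C_p$ is free. The following lemma lets us choose a denominator before we choose the ultrafilter.

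\begin{lem}\label{denominators}
Let $E\subseteq G^\omega$ be finite. For each infinite $A\subseteq\omega$ there are an infinite $B\subseteq A$ and an integer $N\ge1$ such that $Ng\in L_p$ for all $g\in E$ and all ultrafilters $p$ containing~$B$.
\end{lem}

\begin{proof}
If the statement holds for two finite sets, then it holds for their union: shrink $A$ twice and multiply the two integers. So it suffices to treat $E=\{g\}$, and by induction along $\prec$ we may assume the statement for all finite sets of predecessors of~$g$.

If $g\in\calE_p$ for all $p$ containing $A$, take $B=A$ and $N=1$. Otherwise there are $k\ge1$, a finite set $E'$ of predecessors of~$g$, and $h\in\langle E'\rangle$ such that $kg-h$ is constant on an infinite set $A'\subseteq A$. Let $B\subseteq A'$ and $N$ be given by the statement for $E'$ and~$A'$. For every $p$ containing $B$ we have
\[
Nkg=N(kg-h)+Nh\in C_p+L_p=L_p,
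\]
so $B$ and $Nk$ work for~$g$.
\end{proof}

\begin{lem}\label{family}
There are a set $X\subseteq\kappa$ and, for $\xi\in X$, ultrafilters $p_\xi\in\calP$ and sequences $g_\xi\in G^\omega$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g_\xi=\chi_\xi-f_\xi$ for some $f_\xi\in G^\omega$ with $\supp f_\xi\subseteq\xi$;
\item for each $p\in\calP$, the family $(g_\xi:p_\xi=p)$ is $p$-independent;
\item for each finite $E\subseteq G^\omega$ and each infinite $A\subseteq\omega$, there is $p\in\calP$ with $A\in p$ and $E\subseteq C_p+\langle g_\xi:p_\xi=p\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=p_{B,N}$ let $H_p=\{g\in G^\omega:Ng\in L_p\}$. Since $G^\omega/C_p$ is torsion-free, multiplication by $N$ embeds $H_p/C_p$ in the free group $L_p/C_p$. Hence $H_p/C_p$ is free. Let $\calF_p\subseteq H_p$ consist of one representative of each element of a basis.

There are at most $\cee\cdot\kappa^\omega=\kappa$ pairs $(p,f)$ with $p\in\calP$ and $f\in\calF_p$, and each $\supp f$ is bounded in~$\kappa$. So, by a recursion of length at most~$\kappa$, we can give these pairs distinct indices $\xi<\kappa$ in such a way that the pair $(p_\xi,f_\xi)$ with index $\xi$ satisfies $\supp f_\xi\subseteq\xi$. Let $X$ be the set of indices used, and define $g_\xi$ by~(a).

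Constant sequences lie in $C_p$, so $(g_\xi:p_\xi=p)$ also represents a basis of $H_p/C_p$. This gives~(b). For~(c), take $B$ and $N$ from Lemma~\ref{denominators} and let $p=p_{B,N}$. Then $A\in p$ and $E\subseteq H_p$.
\end{proof}

We fix $X$, $p_\xi$, $f_\xi$ and $g_\xi$ as in this lemma.

\begin{lem}\label{criterion}
Give $G$ a Hausdorff group topology in which $\plim{p_\xi}g_\xi=0$ for all $\xi\in X$. Then all finite powers of $G$ are countably compact, and all convergent sequences in $G$ are eventually constant.
\end{lem}

\begin{proof}
Let $E\subseteq G^\omega$ be finite, let $A\subseteq\omega$ be infinite, and take $p$ from Lemma~\ref{family}(c). Each $h\in E$ satisfies, for all $n$ in a member of~$p$, an equation
\begin{equation}\label{expansion}
h(n)=x+\sum_{\xi\in F}c_\xi g_\xi(n),
\end{equation}
where $x\in G$, the set $F\subseteq\{\xi\in X:p_\xi=p\}$ is finite, and the $c_\xi$ are nonzero integers. Hence $\plim{p}h=x$. Taking for $E$ the coordinates of a sequence in a finite power of~$G$, we see that this sequence has a $p$-limit. So the finite powers are countably compact.

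Suppose that some convergent sequence is not eventually constant. Passing to a subsequence and translating, we get a one-to-one sequence $h$ that converges to~$0$. Apply the above to $E=\{h\}$ and any infinite~$A$. In \eqref{expansion} we must have $x=0$, and $F\ne\emptyset$ because $h$ is one-to-one. Let $\eta=\max F$. By Lemma~\ref{family}(a), the $\eta$th coordinate of the right side of \eqref{expansion} is $c_\eta\ne0$. Thus $\eta\in\supp h$ and $A\in p=p_\eta$.

Consequently every infinite subset of $\omega$ belongs to one of the countably many ultrafilters $p_\eta$ with $\eta\in X\cap\supp h$. This is impossible, since there is an uncountable almost disjoint family of infinite subsets of~$\omega$, and each ultrafilter contains at most one of its members.
\end{proof}

\section{Constructing homomorphisms}

It remains to separate the points of $G$ by homomorphisms that respect the prescribed limits. The essential case is that of countably many limits.

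\begin{lem}\label{countable}
Let $d\in G\setminus\{0\}$ and let $J\subseteq X$ be countable. There is a homomorphism $\psi:G\to\T$ such that $\psi(d)\ne1$ and $\plim{p_\xi}(\psi\circ g_\xi)=1$ for all $\xi\in J$.
\end{lem}

We first deduce the general case and the theorem.

\begin{lem}\label{all}
Let $d\in G\setminus\{0\}$. There is a homomorphism $\phi:G\to\T$ such that $\phi(d)\ne1$ and $\plim{p_\xi}(\phi\circ g_\xi)=1$ for all $\xi\in X$.
\end{lem}

\begin{proof}
In $\omega$ steps, enlarge $\supp d$ to a countable set $D\subseteq\kappa$ with $\supp f_\xi\subseteq D$ for all $\xi\in D\cap X$. Take $\psi$ from Lemma~\ref{countable} for $J=D\cap X$. Define $\phi$ on the basis by recursion on $\xi<\kappa$:
\[
\phi(\chi_\xi)=
\begin{cases}
\plim{p_\xi}(\phi\circ f_\xi)&\text{if }\xi\in X\setminus D,\\
\psi(\chi_\xi)&\text{otherwise.}
\end{cases}
\]
The first clause makes sense because $\supp f_\xi\subseteq\xi$ and $\T$ is compact, and it gives the required limit for $\xi\in X\setminus D$. By the second clause, $\phi$ and $\psi$ agree on all elements supported in~$D$. This gives the remaining limits and $\phi(d)\ne1$.
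\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $d\ne0$ choose $\phi_d$ as in Lemma~\ref{all}. The map $x\mapsto(\phi_d(x))_{d\ne0}$ is an injective homomorphism of $G$ into a power of~$\T$. It induces a Hausdorff group topology on $G$ in which $\plim{p_\xi}g_\xi=0$ for all $\xi\in X$. Apply Lemma~\ref{criterion}.
\end{proof}

For Lemma~\ref{countable} we need the following form of Kronecker's theorem, which is proved in the next section.

\begin{lem}\label{kronecker}
For $i$ in an index set $I$, let $x_i\in G$, let $t_i\in\T$, and let $M_i$ be a positive integer. Suppose that no nontrivial combination $\sum_i c_ix_i$ with $|c_i|\le M_i$ is zero. Then some homomorphism $\psi:G\to\T$ satisfies
\[
\sum_{i\in I}|\psi(x_i)-t_i|^2\le\sum_{i\in I}\frac2{M_i}.
\]
\end{lem}

We shall use Lemma~\ref{diagonal} to thin out the sequences until their values satisfy this hypothesis. For Boolean groups and a single selective ultrafilter, a similar thinning appears in \cite[Section~3]{HMRS}.

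\begin{proof}[Proof of Lemma~\ref{countable}]
The homomorphisms into $\T$ separate the points of~$G$, so we may assume $J\ne\emptyset$. Of Lemma~\ref{family} we shall use only~(b), so we may relabel the pairs $(p_j,g_j)$, $j\in J$, and assume $J\subseteq\omega$. Below, $j$ always ranges over~$J$. Let $P=\{p_j:j\in J\}$.

For $m\in\omega$, let $W_m$ be the finite set of all sums
\[
cd+\sum_{j\le m}\sum_{l\le m}c_{j,l}\,g_j(l)
\]
with integer coefficients of absolute value at most $2^{m+3}$. For $p\in P$, let $B_{p,m}$ be the set of all $n$ such that $W_m$ contains no nontrivial combination of $(g_j(n):j\le m,\ p_j=p)$ with coefficients of absolute value at most~$2^{m+3}$. This excludes finitely many equations $\sum_jc_jg_j(n)=w$. By $p$-independence, the set of $n$ that satisfy any one of them is not in~$p$. Hence $B_{p,m}\in p$.

Take the sets $S_p$ given by Lemma~\ref{diagonal}, list their union as $n_0<n_1<\cdots$, and put
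\[
I=\{(j,k):j<k\text{ and }n_k\in S_{p_j}\}.
\]
We claim that there is no nontrivial finite integer relation
\begin{equation}\label{relation}
cd+\sum_{(j,k)\in I}c_{j,k}\,g_j(n_k)=0
\qquad\text{with }|c|\le1\text{ and }|c_{j,k}|\le2^{k+2}.
\end{equation}
Suppose there is one. As $d\ne0$, some $c_{j,k}$ is nonzero. Take the largest $k$ for which this happens, and note that $k\ge1$. Let $p$ be the unique member of $P$ with $n_k\in S_p$, and let $m=n_{k-1}$. Since $k-1\le m$, all coefficients in \eqref{relation} have absolute value at most $2^{m+3}$, and only indices $j\le m$ occur with a nonzero coefficient. The terms with second index $k$ all have $p_j=p$. By \eqref{relation} their sum belongs to~$W_m$, because $n_l\le m$ for $l<k$. This contradicts $n_k\in B_{p,m}$ and proves the claim.

Apply Lemma~\ref{kronecker} to the family consisting of $d$, with target $-1$ and bound~$1$, and of the $g_j(n_k)$ for $(j,k)\in I$, with target $1$ and bound~$2^{k+2}$. For each $k$ there are at most $k$ pairs $(j,k)$ in~$I$, so we obtain $\psi$ with
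\[
|\psi(d)+1|^2+\sum_{(j,k)\in I}\bigl|\psi(g_j(n_k))-1\bigr|^2
\le2+\sum_{k\ge1}\frac{2k}{2^{k+2}}=3.
\]
In particular $|\psi(d)+1|^2<4$, so $\psi(d)\ne1$. For each fixed~$j$, the convergence of the series shows that $\psi(g_j(n))\to1$ as $n\to\infty$ in~$S_{p_j}$. Since $S_{p_j}\in p_j$, we conclude that $\plim{p_j}(\psi\circ g_j)=1$.
\end{proof}

\section{Proof of Lemma~\ref{kronecker}}

We average against a product of Fej\'er kernels. This classical device comes from Bohr and Jessen's proof of Kronecker's theorem~\cite{BJ}. For related estimates under bounded independence see Chen~\cite{Ch}, and for related Riesz products see Hare and Yang~\cite{HY}.

\begin{proof}[Proof of Lemma~\ref{kronecker}]
Identify $\Hom(G,\T)$ with the compact group $\T^\kappa$, and give it the product of the normalized arc length measures. The functions $\psi\mapsto\psi(x)$, for $x\in G$, are the distinct monomials in the coordinates and their inverses, so they are orthonormal.

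First let $I$ be finite, and put $z_i(\psi)=\psi(x_i)/t_i$. By hypothesis the sums $\sum_ic_ix_i$ with $0\le c_i\le M_i$ are pairwise distinct. Therefore the products $\prod_iz_i^{c_i}$ with $0\le c_i\le M_i$ are orthonormal. The function
\[
\Psi=\prod_{i\in I}\bigl(1+z_i+\dots+z_i^{M_i-1}\bigr)
\]
is the sum of $M=\prod_iM_i$ of these products, so $\int|\Psi|^2=M$. Multiplication by $z_i-1$ turns the $i$th factor into $z_i^{M_i}-1$. Thus $(z_i-1)\Psi$ is a signed sum of $2M/M_i$ distinct such products, and
\[
\int\Bigl(\sum_{i\in I}|z_i-1|^2\Bigr)\frac{|\Psi|^2}{M}=\sum_{i\in I}\frac2{M_i}.
\]
Since $|\Psi|^2/M$ is a probability density, the minimum of the continuous function $\sum_i|z_i-1|^2$ is at most $\sum_i2/M_i$. As $|z_i(\psi)-1|=|\psi(x_i)-t_i|$, this proves the finite case.

For arbitrary $I$ and finite $F\subseteq I$, let $K_F$ be the closed set of all $\psi$ with
\[
\sum_{i\in F}|\psi(x_i)-t_i|^2\le\sum_{i\in I}\frac2{M_i}.
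\]
Each $K_F$ is nonempty by the finite case, and $K_{F\cup F'}\subseteq K_F\cap K_{F'}$. By compactness some $\psi$ lies in every~$K_F$, and this $\psi$ is as required.
\end{proof}

\section{Final comments}

The set-theoretic hypothesis served only to provide distinct ultrafilters $p_{B,N}\ni B$, any countably many of which satisfy the conclusion of Lemma~\ref{diagonal}. For a single ultrafilter that conclusion already implies selectivity, so the argument as it stands does not work in ZFC. The ZFC constructions for cardinality $\cee$ in \cite{HMRS} and~\cite{TR} have only $\cee$ sequences to deal with. When $\kappa>2^\cee$ there are more sequences than ultrafilters, and some ultrafilter must serve very many of them. We do not know the answer to the following question.

\begin{question}
Does the conclusion of Theorem~\ref{main}, for all infinite $\kappa=\kappa^\omega$, follow from the existence of one selective ultrafilter? Is it provable in ZFC?
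\end{question}

\end{document}
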